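\documentclass[11pt,twoside]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}\def\RP{{\mathbb R}P}
\def\PP{{\cal P}}\def\MM{{\cal M}}\def\FF{{\cal F}}
\def\Sym{{\rm Sym}}\def\Supp{{\rm Supp}}\def\Sh{{\rm Sh}}
\def\Proof{\paragraph{Proof.}}
\def\Remark{\paragraph{Remark.}}
\def\endproof{\hfill$\square$\medskip}
\def\noproof{\hfill$\square$}

\title{\bf Birman's conjecture for singular\\ braids on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a connected surface, orientable or not, with braid group $B_n(M)$ and singular braid monoid $SB_n(M)$. A Laurent polynomial $f$ over an integral domain $R$ (symmetric up to sign if $M$ is non-orientable) defines a desingularization map $\eta_f: SB_n(M)\to R[B_n(M)]$, and Birman's map is the case $f=z-z^{-1}$. We show that, apart from four pairs $(M,n)$, the map $\eta_f$ is injective as soon as $f$ has two non-zero coefficients, and that it even detects divisibility. Birman's map fails to be injective for exactly three pairs. The same method proves Birman's conjecture for Artin groups of type FC, for two-dimensional Artin groups, and for virtual braids.
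\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $M$ be a connected surface. It may have boundary, and it need be neither compact nor orientable. Fix a set $\PP$ of $n\ge 2$ interior points of $M$. A {\it singular braid} is a family of $n$ smooth strings in ${\rm int}(M)\times[0,1]$ such that:

\smallskip
$\bullet$ each string is the graph of a path $[0,1]\to M$, and these paths join the points of $\PP$ to the points of $\PP$ bijectively;

\smallskip
$\bullet$ the strings meet only in finitely many double points, the {\it singular points}, at which their tangents are distinct.

\smallskip\noindent
Singular braids are taken up to isotopies which preserve these conditions and the singular points. Under concatenation they form a monoid $SB_n(M)$, and those without singular points form the braid group $B_n(M)$.

Let $R$ be an integral domain and let $f=\sum_k c_kz^k\in R[z^{\pm1}]$. Near a singular point, two strings cross in a plane. If $\beta$ has $d$ singular points, let $\beta(k_1,\dots,k_d)$ be the braid obtained by replacing the $i$-th of these crossings with $k_i$ half twists of the two strings. The {\it desingularization map} associated to $f$ is the multiplicative homomorphism
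$$
\eta_f: SB_n(M)\to R[B_n(M)]\,,\qquad
\eta_f(\beta)=\sum_{k_1,\dots,k_d}c_{k_1}\cdots c_{k_d}\,\beta(k_1,\dots,k_d)\,.
$$
On the usual generators, it fixes $B_n(M)$ and sends the singular crossing $\tau_i$ to $f(\sigma_i)$. {\it Birman's map} $\eta$ is the case $R=\Z$, $f=z-z^{-1}$.

The sign of a half twist depends on a local orientation. If $M$ is orientable, we orient it once and for all. If $M$ is non-orientable, we always assume that $f(z^{-1})=\pm f(z)$, as is the case for Birman's map. Then $\eta_f(\beta)$ is defined up to sign, equalities involving it are read up to sign, and injectivity refers to the target $R[B_n(M)]/\{\pm1\}$.

Singular braids of the plane were introduced by Baez \cite{Bae} and Birman \cite{Bir} in the study of Vassiliev invariants, and Birman conjectured that $\eta$ is injective. Paris proved this for the plane \cite{Par1}, and then for closed oriented surfaces of genus $g\ge1$ \cite{Par2}. As far as we know, the sphere and the non-orientable surfaces have not been treated. Little was known about other polynomials, even for the plane. Jonsson, Mazorchuk, Persson Westin, Srivastava, Stroi\'nski and Zhu \cite{JMP} introduced generalized desingularization maps, and proved that a generic one is injective in the cases where Birman's map was known to be. Bardakov, Chbili and Kozlovskaya \cite{BCK} asked for which $a,b,c\in\C$ the polynomial $az+bz^{-1}+c$ gives an injective map (see also \cite{Nas}).

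Call the pair $(M,n)$ {\it exceptional} if it is $(S^2,2)$, $(S^2,3)$ or $(\RP^2,2)$. In these cases $B_n(M)$ is finite. Our main theorem is as follows.

\begin{thm}\label{main}
Suppose that $(M,n)$ is neither exceptional nor equal to $(S^2,4)$, and that $f$ has at least two non-zero coefficients.

\smallskip
(1) The map $\eta_f:SB_n(M)\to R[B_n(M)]$ is injective.

\smallskip
(2) Let $\alpha,\beta\in SB_n(M)$ and $P\in R[B_n(M)]$ satisfy $\eta_f(\alpha)=P\,\eta_f(\beta)$. Then there is $\gamma\in SB_n(M)$ such that $\alpha=\gamma\beta$ and $P=\eta_f(\gamma)$.
\end{thm}

The hypothesis on $f$ cannot be weakened when $n\ge3$: if $f=cz^r$, then $\tau_1\sigma_1^{-r}$ and $\tau_2\sigma_2^{-r}$ have the same image. In particular, for the plane and $n\ge 3$, the polynomial $az+bz^{-1}+c$ gives an injective map to $\C[B_n]$ exactly when at least two of $a,b,c$ are non-zero. Part (2) says that every divisibility relation in the group algebra between desingularized braids comes from the monoid. It seems to be new even for Birman's map on the plane.

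The pair $(S^2,4)$ behaves differently.

\begin{thm}\label{four}
The map $\eta_f:SB_4(S^2)\to R[B_4(S^2)]$ is injective if and only if the characteristic of $R$ is not $2$ and two of the exponents occurring in $f$ are distinct modulo $4$.
\end{thm}

This settles Birman's question for every connected surface.

\begin{corollary}\label{birman}
Birman's map $\eta$ is injective on $SB_n(M)$ if and only if $(M,n)$ is not exceptional.
\end{corollary}

The conjecture has also been stated for the singular Artin monoid $SA$, which Corran \cite{Cor} associates to an Artin group $A$. Besides braid groups, it is known in rank $2$ \cite{Eas} and for right-angled Artin groups \cite{GoP1}; see \cite{Ant} for further partial results. The terms in the next statement are recalled in Section 7.

\begin{thm}\label{artin}
Let $\Gamma$ be a finite Coxeter graph. Suppose that each connected full subgraph of $\Gamma$ with no label $\infty$ is of spherical type, is of type $\tilde A$, or has a CAT(0) Deligne complex. If $f$ has at least two non-zero coefficients, then both conclusions of Theorem \ref{main} hold for $\eta_f:SA\to R[A]$.
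\end{thm}

This covers all Artin groups of spherical type, of type FC, or of dimension $2$. We do not prove the conjecture for every Coxeter graph, but by Theorem \ref{artin} it would follow from the conjecture of Charney and Davis \cite{ChD} that all Deligne complexes are CAT(0). The next consequence was conjectured, for Birman's map, by Cisneros de la Cruz and Gandolfi \cite{CiG}.

\begin{corollary}\label{virtual}
If $f$ has at least two non-zero coefficients, then the map $\eta_f:SVB_n\to R[VB_n]$, from the singular virtual braid monoid to the algebra of the virtual braid group, is injective.
\end{corollary}

From \cite{Par1} and \cite{Par2} we keep the reduction to a graph monoid, and the final induction, in which a letter is moved to one end of a word and cancelled. The use of arcs goes back to Fenn, Rolfsen and Zhu \cite{FRZ} (see \cite{Bel} for surfaces). The difference lies in how the letter is found. Paris uses a decomposition of a group of pure braids into free groups, together with a homomorphism to $\Z$ which takes the value $1$ on every conjugate of $\sigma_1^2$. On the sphere no such homomorphism exists, because a product of these conjugates is trivial.

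Instead, we let the group algebra act on its quotient by the left ideal generated by $f(\sigma_b)$, where $\sigma_b$ is the half twist along an arc $b$. Each vector of this module lies over a finite set of arcs. The main observation is that, once this set contains two arcs which meet, it still contains two such arcs after multiplication by any $f(\sigma_a)$. So the vector can never become zero.

Section 2 establishes four properties of half twists, and Section 3 expresses singular braids in terms of arcs. In Section 4 we deduce Theorem \ref{main} from a statement about any group with these four properties, and we prove that statement in Section 5. The four remaining pairs $(M,n)$ are treated in Section 6, and Artin groups and virtual braids in Section 7.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The braid group and the graph of arcs}

In this section and the next, $M$ is compact and $G=B_n(M)$.

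All graphs are without loops or multiple edges. We write $a\perp b$ if the vertices $a$ and $b$ are adjacent, and we say that they {\it cross} if they are neither equal nor adjacent.

An {\it arc} is an unoriented segment embedded in ${\rm int}(M)$ which meets $\PP$ exactly in its two ends. We consider the following graph $\Omega$.

\smallskip
$\bullet$ Its vertices are the classes of arcs under isotopies of $M$ fixing $\PP$.

\smallskip
$\bullet$ Two classes are adjacent if they have disjoint representatives.

\smallskip\noindent
Thus two distinct classes with a common end always cross.

For an arc $a$, let $D_a$ be a disc which is a regular neighborhood of $a$, with no other point of $\PP$, and let $c_a=\partial D_a$. Recall that a disc with two marked points contains only one arc up to isotopy. Let $\sigma_a\in G$ be the half twist which exchanges the ends of $a$ inside $D_a$. If $M$ is non-orientable, we choose one of the two mutually inverse half twists for each vertex $a$.

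A braid $g$ extends to an isotopy from the identity of $M$ to a diffeomorphism $h_g$, and $g\cdot a=h_g^{-1}(a)$ defines a left action of $G$ on $\Omega$. The diffeomorphism $h_{\sigma_a}$ can be taken to preserve $a$ and to have support in $D_a$, and its square is isotopic to a Dehn twist along $c_a$.

A circle in $M\setminus\PP$ is {\it generic} if it bounds neither a disc with fewer than two points of $\PP$, nor a M\"obius band disjoint from $\PP$. Let $I$ denote the geometric intersection number in $M\setminus\PP$. The next lemma follows from \cite[Proposition 3.2]{FaM} if $M$ is orientable, and is part of \cite[Proposition 3.14]{Stu} otherwise.

\begin{lemma}\label{dehn}
Let $c,d$ be generic two-sided circles, let $T_c$ be a Dehn twist along $c$, and let $k\neq0$. Then $I(T_c^k(d),d)\ge I(c,d)$.
\noproof
\end{lemma}

\begin{lemma}\label{fix}
Suppose that $(M,n)$ is not exceptional. If $\sigma_a^k\cdot b=b$ for some $k\ne0$, then $a=b$ or $a\perp b$.
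\end{lemma}

\Proof
The circle $c_a$ separates $M$ into $D_a$ and a surface containing $n-2$ points of $\PP$. Since $(M,n)$ is not exceptional, $c_a$ is generic, and so is $c_b$. From $\sigma_a^{2k}\cdot b=b$ we see that $T_{c_a}^k(c_b)$ is isotopic to the two-sided circle $c_b$. By Lemma \ref{dehn}, $I(c_a,c_b)=0$, so we may assume that $c_a\cap c_b=\emptyset$.

If $c_a$ misses $D_b$, then $D_b$ is either contained in $D_a$, and $a=b$, or disjoint from $D_a$, and $a\perp b$. The same holds if $c_b$ misses $D_a$.

There remains the case where $c_a\subset{\rm int}(D_b)$ and $c_b\subset{\rm int}(D_a)$. Then $c_a$ bounds a disc $E\subset{\rm int}(D_b)$. This disc does not contain $c_b$, so it is the side of $c_a$ opposite to $D_a$. Hence $M=D_a\cup E$ is a sphere, and $n\ge4$. The disc $E$ contains $n-2\ge2$ points of $\PP$, which must be the two ends of $b$. So $b$ can be isotoped inside $D_b$ into the interior of $E$, and $a\perp b$.
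\endproof

\begin{prop}\label{axioms}
Suppose that $(M,n)$ is not exceptional. Then the following hold for all vertices $a,b$ of $\Omega$.

\smallskip
(T1) The element $\sigma_a$ has infinite order and fixes $a$, and $g\sigma_ag^{-1}=\sigma_{g\cdot a}^{\pm1}$ for all $g\in G$.

\smallskip
(T2) If $a\perp b$, then $\sigma_a$ fixes $b$ and commutes with $\sigma_b$.

\smallskip
(T3) If $a$ crosses $b$, then $\sigma_a^k\cdot b$ crosses $b$ for all $k\ne0$.

\smallskip\noindent
If moreover $(M,n)\ne(S^2,4)$, then:

\smallskip
(T4) If $a\perp b$, then $\langle\sigma_a\rangle\cap\langle\sigma_b\rangle=\{1\}$.
\end{prop}

\Proof
Property (T2) is clear, since $D_a$ and $D_b$ can be taken disjoint.

Suppose that $a$ crosses $b$ and that $k\neq 0$. Then $\sigma_a^k\cdot b\ne b$ by Lemma \ref{fix}. The braid $\sigma_a^k$ permutes $\PP$ by a transposition or by the identity, so $\sigma_a^k\cdot b$ and $b$ have a common end. This proves (T3).

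In (T1), only the order of $\sigma_a$ needs an argument. If $M$ is a disc and $n=2$, then $\sigma_a$ generates $G\simeq\Z$. In the other cases it suffices, by (T3), to find a vertex $b$ which crosses $a$. If $n\ge3$, take an arc which shares exactly one end with $a$. If $n=2$, then $M$ is neither a disc nor a sphere, so $\pi_1(M)\ne1$. Dragging one end of $a$ around a non-contractible loop gives an arc $b$ with the same ends, which is not homotopic to $a$ in $M$ relative to them.

Finally, let $a\perp b$ and $\sigma_a^p=\sigma_b^q$. Then $n\ge4$, and $\sigma_a^{2p}=\sigma_b^{2q}$ is an equality of pure braids. Deleting the string based at one end of $b$, we obtain $\sigma_a^{2p}=1$ in $B_{n-1}(M)$. If $(M,n)\ne(S^2,4)$, then $(M,n-1)$ is not exceptional, so $p=0$ by (T1).
\endproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular braids and graph monoids}

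For an arc $a$, let $\tau_a$ be the singular braid in which the two ends of $a$ travel along $a$ in opposite directions, meet once, and exchange their positions, while the other points stay fixed. It depends only on the class of $a$, and $\eta_f(\tau_a)=f(\sigma_a)$. We have
$$
g\tau_ag^{-1}=\tau_{g\cdot a}\quad\text{for }g\in G\,,\qquad
\tau_a\tau_b=\tau_b\tau_a\quad\text{for }a\perp b\,.\leqno(1)
$$
The first relation is obtained by carrying the arc along the isotopy which extends $g$. The second holds because the two motions take place in disjoint discs.

The {\it graph monoid} $\MM(\Omega)$ of a graph $\Omega$ is generated by the vertices, subject to the relations $ab=ba$ for $a\perp b$. These relations preserve the length of words, so each $u\in\MM(\Omega)$ has a length $|u|$. By (1), and since half twists along disjoint arcs commute, there are multiplicative homomorphisms
$$
\tau:\MM(\Omega)\to SB_n(M)\,,\ \ a\mapsto\tau_a\,,\qquad
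\nu:\MM(\Omega)\to R[G]\,,\ \ a\mapsto f(\sigma_a)\,.
$$

We shall not need a presentation of $SB_n(M)$, but only the following fact.

\begin{prop}\label{form}
Every singular braid can be written $g\,\tau(u)$ with $g\in G$ and $u\in\MM(\Omega)$, and $\eta_f(g\,\tau(u))=g\,\nu(u)$.
\end{prop}

\Proof
After an isotopy, the singular points lie at distinct heights, and near each of these heights two points pass through each other along a short segment while the others stay fixed. Just before and just after each such exchange, insert a non-singular motion to the base configuration $\PP$ followed by its reverse, using the same motion on both sides. Carrying the segments along these motions, we obtain an expression $g_0\tau_{a_1}g_1\cdots\tau_{a_d}g_d$ with $g_i\in G$. By (1), all the $g_i$ can be moved to the left. The formula holds because $\eta_f$ is multiplicative.
\endproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
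\section{A more general theorem}

Define a {\it twist system} in a group $G$ to be an action of $G$ on a graph $\Omega$, together with an element $\sigma_a\in G$ for each vertex $a$, such that (T1)--(T4) hold. In this section we reduce Theorem \ref{main} to the following statement.

\begin{thm}\label{abstract}
Let $G$ be a group with a twist system, let $K$ be a field, and let $f\in K[z^{\pm1}]$ have at least two non-zero coefficients. Let $\nu:\MM(\Omega)\to K[G]$ be the multiplicative homomorphism given by $\nu(a)=f(\sigma_a)$. If $u,v\in\MM(\Omega)$ and $P\in K[G]$ satisfy $\nu(u)=P\,\nu(v)$, then there is $w\in\MM(\Omega)$ such that $u=wv$ and $P=\nu(w)$.
\end{thm}

\paragraph{Proof of ``Theorem \ref{abstract} $\Rightarrow$ Theorem \ref{main}''.}
Assume first that $M$ is compact, and let $K$ be the field of fractions of $R$. By Proposition \ref{axioms}, the half twists form a twist system in $B_n(M)$. Write $\alpha=g\,\tau(u)$ and $\beta=h\,\tau(v)$ as in Proposition \ref{form}.

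Suppose that $\eta_f(\alpha)=P\,\eta_f(\beta)$. After changing the sign of $P$ if necessary in the non-orientable case, this reads $\nu(u)=g^{-1}Ph\,\nu(v)$. By Theorem \ref{abstract}, $u=wv$ and $g^{-1}Ph=\nu(w)$ for some $w$. Then $\gamma=g\,\tau(w)h^{-1}$ satisfies $\alpha=\gamma\beta$ and $\eta_f(\gamma)=P$, which proves (2).

If $\eta_f(\alpha)=\eta_f(\beta)$, then $P=\pm1$, and by symmetry we also have $|v|\ge|u|$. So $w=1$. It follows that $u=v$ and $g=h$, which proves (1).

Now let $M$ be non-compact. Once representatives are chosen, an equality $\eta_f(\alpha)=P\,\eta_f(\beta)$ involves finitely many singular braids and finitely many isotopies. It therefore holds already in some compact connected subsurface $N$, which we take non-orientable if $M$ is. Since $\partial N\ne\emptyset$, the compact case applies to $(N,n)$, and its conclusions are carried to $M$ by the homomorphism $SB_n(N)\to SB_n(M)$.
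\endproof

\Remark
By the results of \cite[Chapter 3]{FaM}, the curve graph and the Dehn twists form a twist system in the mapping class group of a closed oriented surface of genus at least $2$. So Theorem \ref{abstract} also shows that the only multiplicative relations among the elements $T_c-1$ of the group algebra are the consequences of the commutations given by disjoint curves.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{abstract}}

We keep the notation of Theorem \ref{abstract}. Lemmas \ref{ends} and \ref{tangle} do not use (T4), and will serve again in Section 6.

Let $X$ be a $G$-set. A $K[G]$-module $V$ is {\it graded by $X$} if $V=\bigoplus_{x\in X}V_x$ as a vector space, with $gV_x=V_{gx}$. The {\it support} $\Supp(\xi)$ of a vector $\xi$ is the finite set of those $x$ for which the component $\xi_x$ is non-zero. The first lemma is the classical argument on extreme terms of a product of Laurent polynomials.

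\begin{lemma}\label{ends}
Let $V$ be graded by $X$, let $\xi\in V$, and let $\sigma\in G$. If the $\langle\sigma\rangle$-orbit of some $x\in\Supp(\xi)$ is infinite, then $\Supp(f(\sigma)\xi)$ contains two distinct points of this orbit.
\end{lemma}

\Proof
Let $p\le q$ be the least and greatest integers $j$ such that $\sigma^jx\in\Supp(\xi)$, and let $r<s$ be the least and greatest exponents of $f=\sum c_kz^k$. The components of $f(\sigma)\xi$ at $\sigma^{p+r}x$ and at $\sigma^{q+s}x$ are $c_r\sigma^r\xi_{\sigma^px}$ and $c_s\sigma^s\xi_{\sigma^qx}$. Both are non-zero.
\endproof

Take $X=G$ and $V=K[G]$. The lemma shows that, if $\sigma$ has infinite order, then $f(\sigma)$ can be cancelled on the left in $K[G]$. Using the anti-automorphism $g\mapsto g^{-1}$, we see that it can also be cancelled on the right.

Now take a vertex $b$, a subgroup $H$ of $G$ which fixes $b$, and an element $\varphi\in K[H]$. Put
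$$
V(H,\varphi)=K[G]/K[G]\varphi=\bigoplus_{gH\in G/H}gK[H]/gK[H]\varphi\,.
$$
This module is graded by $G/H$. The formula $\pi(gH)=g\cdot b$ defines an equivariant map from $G/H$ to the vertices of $\Omega$. We call $\Sh(\xi)=\pi(\Supp(\xi))$ the {\it shadow} of $\xi\in V(H,\varphi)$, and we say that $\xi$ is {\it tangled} if its shadow contains two vertices which cross. A tangled vector is non-zero.

\begin{lemma}\label{tangle}
Let $\xi\in V(H,\varphi)$. If the vertex $a$ crosses some $c\in\Sh(\xi)$, then $f(\sigma_a)\xi$ is tangled.
\end{lemma}

\Proof
Choose $x\in\Supp(\xi)$ with $\pi(x)=c$. By (T3), the vertices $\pi(\sigma_a^jx)=\sigma_a^j\cdot c$, $j\in\Z$, cross pairwise. In particular, the orbit of $x$ is infinite. By Lemma \ref{ends}, two of these vertices lie in the shadow of $f(\sigma_a)\xi$.
\endproof

\begin{lemma}\label{persist}
Suppose that $H=\langle\sigma_b\rangle$. Let $\xi\in V(H,\varphi)$ and let $a$ be a vertex.

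\smallskip
(1) If $c\in\Sh(\xi)$ and $a\perp c$, then $c\in\Sh(f(\sigma_a)\xi)$.

\smallskip
(2) If $\xi$ is tangled, then so is $f(\sigma_a)\xi$.
\end{lemma}

\Proof
(1) Choose $x=gH\in\Supp(\xi)$ with $g\cdot b=c$. By (T1), the stabilizer of $x$ is $gHg^{-1}=\langle\sigma_c\rangle$. So the $\langle\sigma_a\rangle$-orbit of $x$ is infinite by (T4), and $\pi$ maps the whole orbit to $c$ by (T2). Now apply Lemma \ref{ends}.

(2) Let $c,c'\in\Sh(\xi)$ cross. If $a$ crosses one of them, we apply Lemma \ref{tangle}. This includes the cases $a=c$ and $a=c'$. Otherwise $a\perp c$ and $a\perp c'$, and both vertices remain in the shadow by (1).
\endproof

\begin{prop}\label{last}
Let $u\in\MM(\Omega)$ and let $b$ be a vertex. If $\nu(u)\in K[G]f(\sigma_b)$, then $u=u'b$ for some $u'\in\MM(\Omega)$.
\end{prop}

\Proof
Let $H=\langle\sigma_b\rangle$, and let $e$ be the class of $1$ in $V(H,f(\sigma_b))$. The hypothesis says that $\nu(u)e=0$. Since $K[H]\simeq K[z^{\pm1}]$ and $f$ is not a unit, we have $e\ne0$ and $\Sh(e)=\{b\}$.

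Write $u=a_1\cdots a_l$, and let $j\ge0$ be the least index such that $a_i\perp b$ for all $i>j$. By Lemma \ref{persist}(1), the shadow of $\xi=\nu(a_{j+1}\cdots a_l)e$ contains $b$. In particular $\xi\ne0$, so $j\ge1$, and $a_j$ is not adjacent to $b$.

If $a_j$ crossed $b$, then $f(\sigma_{a_j})\xi$ would be tangled by Lemma \ref{tangle}, and so would $\nu(u)e$ by Lemma \ref{persist}(2). This is impossible, as $\nu(u)e=0$. Hence $a_j=b$, and $u=a_1\cdots a_{j-1}a_{j+1}\cdots a_l\,b$.
\endproof

\paragraph{Proof of Theorem \ref{abstract}.}
We use induction on $|v|$. If $v=1$, take $w=u$. Otherwise write $v=v'b$, where $b$ is a vertex. Then $\nu(u)\in K[G]f(\sigma_b)$, so $u=u'b$ by Proposition \ref{last}. Cancelling $f(\sigma_b)$ on the right gives $\nu(u')=P\,\nu(v')$. By induction, $u'=wv'$ and $P=\nu(w)$ for some $w$, and then $u=wv$.
\endproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
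\section{The four remaining cases}

We use the following classical facts (see \cite{FaV}, \cite{GiV}, \cite{VB}).

\smallskip
$\bullet$ The group $B_n(S^2)$ is the quotient of the Artin braid group by the relation $\sigma_1\cdots\sigma_{n-2}\sigma_{n-1}^2\sigma_{n-2}\cdots\sigma_1=1$. For $n\ge3$, the full twist $\Delta^2$ has order $2$ in it.

\smallskip
$\bullet$ The groups $B_2(S^2)$ and $B_3(S^2)$ have orders $2$ and $12$.

\smallskip
$\bullet$ The group $B_2(\RP^2)$ is generalized quaternion of order $16$, and $\sigma_1$ has order $4$ in it.

\smallskip
Let $G=B_4(S^2)$, and let $\Omega$ be its graph of arcs. Properties (T1)--(T3) hold by Proposition \ref{axioms}. The complement of an arc is a disc with two marked points, so every vertex $b$ has exactly one neighbor, which we denote by $b^*$.

\begin{lemma}\label{omega}
Let $\omega=\sigma_{b^*}\sigma_b^{-1}$. Then $\langle\sigma_b,\sigma_{b^*}\rangle=\langle\sigma_b\rangle\times\langle\omega\rangle\simeq\Z\times\Z/4\Z$.
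\end{lemma}

\Proof
Since $G$ acts transitively on the vertices, we may assume that $\sigma_b=\sigma_1$ and $\sigma_{b^*}=\sigma_3$. A cyclic permutation of the sphere relation gives $\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3=1$. Therefore
$$
\Delta^2=\sigma_1^2\,(\sigma_2\sigma_1^2\sigma_2)\,(\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3)=\sigma_1^2\sigma_3^{-2}=\omega^{-2}\,.
$$
So $\omega$ has order $4$. It commutes with $\sigma_b$, which has infinite order.
\endproof

\paragraph{Proof of Theorem \ref{four}.}
By Lemma \ref{omega}, $\sigma_1^4=\sigma_3^4$. If $f\in z^rR[z^{\pm4}]$ for some $r$, then $\tau_1\sigma_1^{-r}$ and $\tau_3\sigma_3^{-r}$ have the same image. If $R$ has characteristic $2$, then $f^4\in R[z^{\pm4}]$, so $\tau_1^4$ and $\tau_3^4$ have the same image. In both cases the two singular braids are distinct, as their singular points lie on different strings. So the conditions are necessary.

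Now assume that they hold, and let $K$ be an algebraically closed field containing $R$. By Proposition \ref{form}, it suffices to show that $g\,\nu(u)=h\,\nu(v)$ implies $g=h$ and $u=v$. We use induction on $|u|+|v|$, the case $u=v=1$ being clear. Choose words for $u$ and $v$, and let $b$ be the last letter of one of them. Write
$$
u=u'\,b^p(b^*)^q\,,\qquad v=v'\,b^{p'}(b^*)^{q'}\,,
$$
where each of the words $u',v'$ is empty or ends with a letter which crosses $b$. Let $H=\langle\sigma_b,\sigma_{b^*}\rangle$, a subgroup which fixes $b$, and put
$$
\varphi=f(\sigma_b)^pf(\sigma_{b^*})^q\,,\qquad\varphi'=f(\sigma_b)^{p'}f(\sigma_{b^*})^{q'}\,.
$$

We claim that $\varphi'$ divides $\varphi$ in $K[H]$. Suppose not. Then the class $\xi$ of $\varphi$ in $V(H,\varphi')$ is non-zero, and its shadow is $\{b\}$. For any vertex $a$, at least one of any two crossing vertices lies outside $\{a,a^*\}$, and hence crosses $a$. So, by Lemma \ref{tangle}, every $f(\sigma_a)$ sends tangled vectors to tangled vectors. By the same lemma, the last letter of $u'$, if there is one, makes $\xi$ tangled. Thus $g\,\nu(u')\xi\ne0$. But this vector is the class of $g\,\nu(u)=h\,\nu(v')\varphi'$, which is zero. The claim follows, and by symmetry $\varphi$ also divides $\varphi'$.

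Let $\zeta\in K$ with $\zeta^4=1$. By Lemma \ref{omega}, there is a homomorphism $K[H]\to K[z^{\pm1}]$ which sends $\sigma_b$ to $z$ and $\sigma_{b^*}$ to $\zeta z$. Hence $f(z)^pf(\zeta z)^q$ and $f(z)^{p'}f(\zeta z)^{q'}$ differ by a unit. Taking $\zeta=1$ gives $p+q=p'+q'$.

Now take $\zeta$ of order $4$, which is possible since the characteristic is not $2$. If $p\ne p'$, then unique factorization shows that $f(\zeta z)$ and $f(z)$ differ by a unit. They have the same exponents, so this unit is a scalar. Then $\zeta^k$ takes the same value for all exponents $k$ of $f$, against the hypothesis. So $(p,q)=(p',q')$. We cancel $\varphi$ and apply the inductive hypothesis to $g\,\nu(u')=h\,\nu(v')$.
\endproof

\paragraph{Proof of Corollary \ref{birman}.}
If $(M,n)$ is not exceptional, then $\eta$ is injective by Theorems \ref{main} and \ref{four}.

For $(S^2,2)$, we have $\eta(\tau_1)=0=\eta(\tau_1^2)$. For $(S^2,3)$, the conjugate elements $\sigma_1^2$ and $\sigma_2^2$ lie in the pure braid group, which has order $2$. So they are equal, and $\eta(\tau_1\sigma_1)=\eta(\tau_2\sigma_2)$. For $(\RP^2,2)$, we have $(\sigma_1-\sigma_1^{-1})\sigma_1^2=-(\sigma_1-\sigma_1^{-1})$, so $\tau_1\sigma_1^2$ and $\tau_1$ have the same image. They are distinct, since the map $\eta_f$ with $f=1$ sends them to $\sigma_1^2$ and $1$.
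\endproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular Artin monoids and virtual braids}

Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and Coxeter matrix $(m_{s\,t})$. Let $A$ be its Artin group, with generators $\sigma_s$, and let $W$ be its Coxeter group. The {\it singular Artin monoid} $SA$ is obtained from $A$ by adding generators $\tau_s$, $s\in S$, and the following relations.

\smallskip
$\bullet$ $\sigma_s\tau_s=\tau_s\sigma_s$ for all $s$, and $\tau_s\tau_t=\tau_t\tau_s$ if $m_{s\,t}=2$.

\smallskip
$\bullet$ $w\tau_s=\tau_{s'}w$ if $2\le m_{s\,t}<\infty$. Here $w=\cdots\sigma_t\sigma_s\sigma_t$ has length $m_{s\,t}-1$, and $s'$ is $s$ or $t$ according as $m_{s\,t}$ is even or odd.

\smallskip\noindent
The map $\eta_f:SA\to R[A]$ is the identity on $A$ and sends $\tau_s$ to $f(\sigma_s)$.

For $X\subset S$, let $\Gamma_X$ be the full subgraph on $X$, and let $A_X$ and $W_X$ be the subgroups generated by the corresponding generators. By \cite{Lek}, $A_X$ is the Artin group of $\Gamma_X$, and $A_X\cap A_Y=A_{X\cap Y}$. The set $X$ is of {\it spherical type} if $W_X$ is finite. The graph $\Gamma$ is of {\it type FC} if every subset with no label $\infty$ is of spherical type. It is {\it two-dimensional} if no subset with three elements is of spherical type. It is of {\it type $\tilde A$} if it is a cycle of length at least $3$ with all labels equal to $3$.

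For a family $\FF$ of subsets of $S$, let $\Phi(\FF)$ be the geometric realization of the set of cosets $gA_X$, with $g\in A$ and $X\in\FF$, ordered by inclusion. We say that $\Phi(\FF)$ {\it is CAT(0)} if it carries an $A$-invariant piecewise Euclidean CAT(0) metric. Such a metric is complete, since there are finitely many orbits of simplices \cite{BrH}. The {\it Deligne complex} is $\Phi(\FF)$ for the family of subsets of spherical type. It is CAT(0) if $\Gamma$ is two-dimensional \cite{ChD}.

The role of the graph of arcs is played by the following graph $\Omega$, on which $A$ acts by conjugation.

\smallskip
$\bullet$ Its vertices are the elements $g\tau_sg^{-1}$ of $SA$, with $g\in A$ and $s\in S$.

\smallskip
$\bullet$ Its edges are the pairs $\{g\tau_sg^{-1},g\tau_tg^{-1}\}$, with $g\in A$ and $m_{s\,t}=2$.

\smallskip\noindent
For $a=g\tau_sg^{-1}$, put $\sigma_a=g\sigma_sg^{-1}$. This is well defined, being $\eta_f(a)$ for $f=z$. Properties (T1) and (T2) are immediate, and (T4) follows from $A_{\{s\}}\cap A_{\{t\}}=\{1\}$. Proposition \ref{form} holds for $SA$ by the definition of $\Omega$. It remains to prove (T3), which we derive from the following condition on $\Gamma$.

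\medskip
(C) {\it If $\sigma_a^k$ commutes with $\sigma_b$ for some $k\ne0$, then $a=b$ or $a\perp b$.}

\begin{lemma}\label{CT3}
Condition (C) implies (T3).
\end{lemma}

\Proof
Let $a$ cross $b$, and let $k\ne0$. If $\sigma_a^k\cdot b=b$, then $\sigma_a^k$ commutes with $\sigma_b$, contrary to (C).

Suppose that $\sigma_a^k\cdot b\perp b$. After conjugation, $b=\tau_s$ and $\sigma_a^k\cdot b=\tau_t$ with $m_{s\,t}=2$. The image $r$ of $\sigma_a$ in $W$ is a reflection, and $r^ksr^{-k}=t\ne s$, so $rsr=t$. In the geometric representation, with simple roots $e_s$, we get $r(e_s)=\pm e_t$. So a root of $r$ is a multiple of $e_s\mp e_t$, and its image under $s$ is a multiple of $-e_s\mp e_t$. One of these two roots has coefficients of opposite signs, which is impossible.
\endproof

The next lemma is essentially contained in the proof of \cite[Lemma 3.6]{GoP1}. We give a short argument. It relies on \cite[Proposition 4.1]{GoP1}, by which, for $\Gamma$ of spherical type, $g\in A$ and $k\ne0$,
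$$
g\sigma_s^k=\sigma_t^kg\quad\Longleftrightarrow\quad g\sigma_s=\sigma_tg\quad\Longleftrightarrow\quad g\tau_s=\tau_tg\,.\leqno(2)
$$

\begin{lemma}\label{spherical}
If $\Gamma$ is of spherical type, then it satisfies (C).
\end{lemma}

\Proof
Write $g\preceq h$ if $g^{-1}h$ lies in the submonoid $A^+$ generated by the $\sigma_s$. By \cite{BrS} and \cite{Del}, this is a lattice order on $A$, invariant under left multiplication and with finite intervals. Moreover, every element becomes positive after multiplication by a suitable central element.

Suppose that $\sigma_a^k$ commutes with $\sigma_b$. By (2), $\sigma_a$ commutes with $\sigma_b$. Write $\sigma_a=g\sigma_sg^{-1}$ and $\sigma_b=h\sigma_th^{-1}$, so that $g\preceq\sigma_ag$ and $h\preceq\sigma_bh$. Multiplying $g$ by a central element, we may assume that $h\preceq g$. Then $h\preceq\sigma_b^jh\preceq\sigma_b^jg$ for all $j\ge0$. So the decreasing sequence
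$$
x_j=g\wedge\sigma_bg\wedge\dots\wedge\sigma_b^jg
$$
stays between $h$ and $g$, and is eventually equal to some $x$. We have $x_{j+1}\preceq\sigma_bx_j$, and also $x_j\preceq\sigma_ax_j$ because $\sigma_a$ and $\sigma_b$ commute. Hence $x^{-1}\sigma_ax$ and $x^{-1}\sigma_bx$ lie in $A^+$.

These two elements have exponent sum $1$, so they are generators $\sigma_{s'}$ and $\sigma_{t'}$. They commute, so $s'=t'$ or $m_{s'\,t'}=2$. Finally, $a=x\tau_{s'}x^{-1}$ and $b=x\tau_{t'}x^{-1}$ by (2).
\endproof

\begin{lemma}\label{affine}
If $\Gamma$ is of type $\tilde A$, then it satisfies (C).
\end{lemma}

\Proof
Number the vertices cyclically by $\Z/n\Z$. Let the infinite cyclic group $\langle\rho\rangle$ act on $SA$ by adding $1$ to the indices. Let $A'$ be the Artin group of spherical type with generators $\sigma_*,\sigma_1,\dots,\sigma_{n-1}$, whose graph is a path in this order, with $m_{*\,1}=4$ and all other edges labelled $3$. Put $\delta=\sigma_1\cdots\sigma_{n-1}$. By \cite{KeP}, $A'=A\rtimes\langle\rho\rangle$, with $\rho=\sigma_*\delta$.

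We claim that this identification extends to a homomorphism $\psi:SA'\to SA\rtimes\langle\rho\rangle$ with $\psi(\tau_*)=1$ and $\psi(\tau_i)=\tau_i$ for $1\le i\le n-1$. Only two kinds of relations need checking in the target.

First, $\sigma_*=\rho\delta^{-1}$ must commute with $\tau_i$ for $2\le i\le n-1$. This holds because both $\delta$ and $\rho$ conjugate $\tau_{i-1}$ to $\tau_i$. Second, $\sigma_*\sigma_1\sigma_*$ must commute with $\tau_1$. We have $\sigma_*\sigma_1\sigma_*=\rho^2y^{-1}$, where
$$
y=\sigma_2\cdots\sigma_{n-1}\,\delta=(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_{n-1}\sigma_{n-2})\,\sigma_{n-1}\,,
$$
and both $y$ and $\rho^2$ conjugate $\tau_{n-1}$ to $\tau_1$. This proves the claim.

Suppose that $\sigma_a^k$ commutes with $\sigma_b$. We can write $a=g\tau_1g^{-1}$ and $b=h\tau_1h^{-1}$ with $g,h\in A'$. The same expressions define elements $a',b'\in SA'$ which $\psi$ sends to $a,b$, and we have $\sigma_{a'}=\sigma_a$ and $\sigma_{b'}=\sigma_b$. By Lemma \ref{spherical}, either $a'=b'$, and then $a=b$, or $a'=x\tau_ix^{-1}$ and $b'=x\tau_jx^{-1}$ with $x\in A'$ and $m_{i\,j}=2$. In the second case $i,j\ne*$, since $a,b\ne1$. Writing $x=x_0\rho^m$ with $x_0\in A$, we get $a=x_0\tau_{i+m}x_0^{-1}$ and $b=x_0\tau_{j+m}x_0^{-1}$. So $a\perp b$.
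\endproof

To pass to larger graphs we need the following variant of the main result of Blufstein and Paris \cite{BlP}. It holds for every $\Gamma$.

\begin{lemma}\label{retract}
Let $Z\subset S$, $g\in A$, $s\in S$ and $k\ne0$. If $g\sigma_s^{2k}g^{-1}\in A_Z$, then $g\sigma_s^{2k}g^{-1}=h\sigma_t^{2k}h^{-1}$ for some $h\in A_Z$ and $t\in Z$.
\end{lemma}

\Proof
We recall the retraction of \cite{ChP} and \cite[Proposition 2.3]{BlP}. Consider the oriented graph with vertex set $W$ and with one edge $e(w,r)$ from $w$ to $wr$ for each $w\in W$ and $r\in S$. Let $\bar w$ be the shortest element of $W_Zw$. Label $e(w,r)$ by $\sigma_t$ if $\bar wr\bar w^{-1}=t\in Z$, and by $1$ otherwise. A word in the $\sigma_r^{\pm1}$ determines a path starting at $1$, in which negative letters run through edges backwards. Multiply the labels along this path, inverting those of the edges run backwards. The cited result says that the product depends only on the element of $A$ represented by the word, and that the resulting map $\pi_Z:A\to A_Z$ is the identity on $A_Z$.

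The edges $e(w,s)$ and $e(ws,s)$ have the same label. Indeed, either $W_Zws=W_Zw$, and then $\overline{ws}=\bar w$, or both labels are $1$. The path of $g\sigma_s^{2k}g^{-1}$ follows the path of $g$, goes $k$ times around such a pair of edges, and returns along the path of $g$. So
$$
g\sigma_s^{2k}g^{-1}=\pi_Z(g\sigma_s^{2k}g^{-1})=h\ell^{2k}h^{-1}\,,
$$
where $h=\pi_Z(g)$ and $\ell$ is the common label. The left side is non-trivial, so $\ell=\sigma_t$ with $t\in Z$.
\endproof

The next proof follows the usual way of studying parabolic subgroups through their fixed sets (compare \cite{God}).

\begin{prop}\label{cat}
Let $\FF$ be a family of subsets whose union is $S$. If $\Phi(\FF)$ is CAT(0) and $\Gamma_X$ satisfies (C) for all $X\in\FF$, then $\Gamma$ satisfies (C).
\end{prop}

\Proof
For a vertex $v=gA_X$ of $\Phi(\FF)$, put $\Upsilon(v)=\{h\tau_sh^{-1};\ h\in gA_X,\ s\in X\}$. If $v\subset v'$, then $\Upsilon(v)\subset\Upsilon(v')$. The singular Artin monoid of $\Gamma_X$ maps to $SA$, and this map is injective on $A_X$. Hence, by hypothesis, (C) holds for every pair $a,b$ contained in one set $\Upsilon(v)$.

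We claim that, if $\sigma_a^k$ fixes $v$ for some $k\ne0$, then $a\in\Upsilon(v)$. Since $\FF$ covers $S$, we have $a\in\Upsilon(v_0)$ for some $v_0$, and $\sigma_a$ fixes $v_0$. The action preserves the order on cosets, so the fixed set of $\sigma_a^k$ is a subcomplex. It is convex, so it contains an edge path from $v_0$ to $v$. It is therefore enough to treat two fixed vertices $v\subset v'$ with $a\in\Upsilon(v')$.

After a translation, $v=A_Z$ and $v'=A_X$ with $Z\subset X$. Then $\sigma_a^{2k}\in A_Z$, and Lemma \ref{retract} gives $c\in\Upsilon(v)$ such that $\sigma_a^{2k}=\sigma_c^{2k}$. Both $a$ and $c$ lie in $\Upsilon(v')$, so $a=c$ or $a\perp c$. The second case is excluded by (T4), and the claim follows.

Now suppose that $\sigma_a^k$ commutes with $\sigma_b$. The fixed set of $\sigma_a^k$ is non-empty, closed, convex and invariant under $\sigma_b$. The projection to this set of a point fixed by $\sigma_b$ is fixed by both elements. Hence they fix a common vertex $v$. By the claim, $a,b\in\Upsilon(v)$, so $a=b$ or $a\perp b$.
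\endproof

\paragraph{Proof of Theorem \ref{artin}.}
The hypothesis passes to full subgraphs, and we prove (C) by induction on $|S|$.

Suppose that $m_{s\,t}=\infty$ for some $s,t$. Put $X=S\setminus\{s\}$ and $Y=S\setminus\{t\}$. Then $A=A_X*_{A_{X\cap Y}}A_Y$, and $\Phi(\{X,Y,X\cap Y\})$ is the barycentric subdivision of the Bass--Serre tree. So Proposition \ref{cat} applies.

Suppose that $\Gamma$ is a disjoint union of non-empty graphs $\Gamma_X$ and $\Gamma_Y$. Every vertex of $\Omega$ then has the form $g\tau_sg^{-1}$ with $g\in A_X$, $s\in X$, or the form $h\tau_th^{-1}$ with $h\in A_Y$, $t\in Y$. Two vertices of the same form satisfy (C) by induction. Two vertices of different forms are the conjugates of $\tau_s$ and $\tau_t$ by $gh$, so they are adjacent.

In the remaining case, $\Gamma$ is connected and has no label $\infty$. If it is of spherical type or of type $\tilde A$, we use Lemma \ref{spherical} or Lemma \ref{affine}. If its Deligne complex is CAT(0), we combine Lemma \ref{spherical} with Proposition \ref{cat}.

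By Lemma \ref{CT3}, we have a twist system in $A$. The two conclusions now follow from Theorem \ref{abstract}, by the argument given for compact surfaces in Section 4.
\endproof

We end with virtual braids. The monoid $SVB_n$ (see \cite{CiG}) is generated by the singular braid monoid of the plane and by the symmetric group $\Sym_n$, with generators $\rho_i=(i,i+1)$, subject to the relations
$$
\rho_ix_j=x_j\rho_i\quad\text{if }|i-j|\ge2\,,\qquad\rho_ix_{i+1}\rho_i=\rho_{i+1}x_i\rho_{i+1}\,,\leqno(3)
$$
where $x$ stands for $\sigma$ or for $\tau$. Omitting the $\tau_i$ gives the group $VB_n$. The map $\eta_f$ is the identity on $VB_n$ and sends $\tau_i$ to $f(\sigma_i)$. The decomposition used below is known for $VB_n$, as is the description of the subgraphs with no label $\infty$ (see \cite{BaB}, \cite{GoP2}).

\paragraph{Proof of Corollary \ref{virtual}.}
Let $\Gamma$ be the Coxeter graph whose vertices are the ordered pairs $(i,j)$ of distinct elements of $\{1,\dots,n\}$. Two disjoint pairs have label $2$, the pairs $(i,j)$ and $(j,k)$ with $i\ne k$ have label $3$, and all other labels are $\infty$. The group $\Sym_n$ acts on $\Gamma$, and hence on $SA$. There is a homomorphism $SVB_n\to SA\rtimes\Sym_n$ which is the identity on $\Sym_n$ and sends $x_i$ to $x_{(i,i+1)}$.

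To construct its inverse, send $x_{(i,j)}$ to $wx_1w^{-1}$, where $w(1)=i$ and $w(2)=j$. By the first relation in (3), this does not depend on $w$. By the second, $x_{(i,i+1)}$ is sent to $x_i$. Each defining relation of $SA$ is sent to a conjugate, by a permutation, of a relation of the singular braid monoid. So $SVB_n=SA\rtimes\Sym_n$, and in the same way $VB_n=A\rtimes\Sym_n$.

Regard $(i,j)$ as an arrow from $i$ to $j$. A set of vertices of $\Gamma$ with no label $\infty$ is a disjoint union of oriented paths and of oriented cycles of length at least $3$. The components of the corresponding full subgraph of $\Gamma$ are paths or cycles with all labels $3$, so they are of spherical type or of type $\tilde A$. By Theorem \ref{artin}, $\eta_f$ is injective on $SA$.

Finally, for $\alpha\in SA$ and $w\in\Sym_n$, we have $\eta_f(\alpha w)=\eta_f(\alpha)w$. The element $\eta_f(\alpha)$ of $R[A]$ is non-zero, being a product of cancellable elements. So $\eta_f(\alpha w)$ determines $w$, then $\eta_f(\alpha)$, and then $\alpha$.
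\endproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Ant}
N. Antony,
{\it On the injectivity of the Vassiliev homomorphism of singular Artin monoids},
Bull. Austral. Math. Soc. {\bf 70} (2004), 401--422.

\bibitem{Bae}
J.C. Baez,
{\it Link invariants of finite type and perturbation theory},
Lett. Math. Phys. {\bf 26} (1992), 43--51.

\bibitem{BaB}
V.G. Bardakov, P. Bellingeri,
{\it Combinatorial properties of virtual braids},
Topology Appl. {\bf 156} (2009), 1071--1082.

\bibitem{BCK}
V.G. Bardakov, N. Chbili, T.A. Kozlovskaya,
{\it Extensions of braid group representations to the monoid of singular braids},
arXiv:2403.00516.

\bibitem{Bel}
P. Bellingeri,
{\it Centralisers in surface braid groups},
Comm. Algebra {\bf 32} (2004), 4099--4115.

\bibitem{Bir}
J.S. Birman,
{\it New points of view in knot theory},
Bull. Amer. Math. Soc. {\bf 28} (1993), 253--287.

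\bibitem{BlP}
M.A. Blufstein, L. Paris,
{\it Parabolic subgroups inside parabolic subgroups of Artin groups},
Proc. Amer. Math. Soc. {\bf 151} (2023), 1519--1526.

\bibitem{BrH}
M.R. Bridson, A. Haefliger,
{\it Metric spaces of non-positive curvature},
Springer, Berlin, 1999.

\bibitem{BrS}
E. Brieskorn, K. Saito,
{\it Artin-Gruppen und Coxeter-Gruppen},
Invent. Math. {\bf 17} (1972), 245--271.

\bibitem{ChD}
R. Charney, M.W. Davis,
{\it The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups},
J. Amer. Math. Soc. {\bf 8} (1995), 597--627.

\bibitem{ChP}
R. Charney, L. Paris,
{\it Convexity of parabolic subgroups in Artin groups},
Bull. London Math. Soc. {\bf 46} (2014), 1248--1255.

\bibitem{CiG}
B.A. Cisneros de la Cruz, G. Gandolfi,
{\it Algebraic, combinatorial and topological properties of singular virtual braid monoids},
arXiv:1904.00951.

\bibitem{Cor}
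R. Corran,
{\it A normal form for a class of monoids including the singular braid monoids},
J. Algebra {\bf 223} (2000), 256--282.

\bibitem{Del}
P. Deligne,
{\it Les immeubles des groupes de tresses g\'en\'eralis\'es},
Invent. Math. {\bf 17} (1972), 273--302.

\bibitem{Eas}
J. East,
{\it Birman's conjecture is true for $I_2(p)$},
J. Knot Theory Ramifications {\bf 15} (2006), 167--177.

\bibitem{FaV}
E. Fadell, J. Van Buskirk,
{\it The braid groups of $E^2$ and $S^2$},
Duke Math. J. {\bf 29} (1962), 243--257.

\bibitem{FaM}
B. Farb, D. Margalit,
{\it A primer on mapping class groups},
Princeton University Press, Princeton, N.J., 2012.

\bibitem{FRZ}
R. Fenn, D. Rolfsen, J. Zhu,
{\it Centralisers in the braid group and singular braid monoid},
Enseign. Math. {\bf 42} (1996), 75--96.

\bibitem{GiV}
R. Gillette, J. Van Buskirk,
{\it The word problem and consequences for the braid groups and mapping class groups of the 2-sphere},
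Trans. Amer. Math. Soc. {\bf 131} (1968), 277--296.

\bibitem{God}
E. Godelle,
{\it Artin-Tits groups with CAT(0) Deligne complex},
J. Pure Appl. Algebra {\bf 208} (2007), 39--52.

\bibitem{GoP1}
E. Godelle, L. Paris,
{\it On singular Artin monoids},
Contemp. Math. {\bf 372} (2005), 43--57, arXiv:math/0311346.

\bibitem{GoP2}
E. Godelle, L. Paris,
{\it $K(\pi,1)$ and word problems for infinite type Artin-Tits groups, and applications to virtual braid groups},
Math. Z. {\bf 272} (2012), 1339--1364.

\bibitem{JMP}
H. Jonsson, V. Mazorchuk, E. Persson Westin, S. Srivastava, M. Stroi\'nski, X. Zhu,
{\it Finite quotients of singular Artin monoids and categorification of the desingularization map},
arXiv:2205.12039.

\bibitem{KeP}
R.P. Kent IV, D. Peifer,
{\it A geometric and algebraic description of annular braid groups},
Internat. J. Algebra Comput. {\bf 12} (2002), 85--97.

\bibitem{Lek}
H. van der Lek,
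{\it The homotopy type of complex hyperplane complements},
Ph.D. thesis, Nijmegen, 1983.

\bibitem{Nas}
M.N. Nasser,
{\it On the faithfulness of a family of representations of the singular braid monoid $SM_n$},
arXiv:2405.04888.

\bibitem{Par1}
L. Paris,
{\it The proof of Birman's conjecture on singular braid monoids},
Geom. Topol. {\bf 8} (2004), 1281--1300.

\bibitem{Par2}
L. Paris,
{\it Birman's conjecture for singular braids on closed surfaces},
arXiv:math/0307233.

\bibitem{Stu}
M. Stukow,
{\it Dehn twists on nonorientable surfaces},
Fund. Math. {\bf 189} (2006), 117--147, arXiv:math/0601137.

\bibitem{VB}
J. Van Buskirk,
{\it Braid groups of compact 2-manifolds with elements of finite order},
Trans. Amer. Math. Soc. {\bf 122} (1966), 81--97.

\end{thebibliography}
\end{document}
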